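# The exact scale and size of the sign imbalance of random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muirhead and Wigman located the scale of uniform sign-balance of random Laplace eigenfunctions up to a power of a logarithm. We determine this scale on every closed manifold and at every level, including for spectral windows of bounded width. For monochromatic waves we also find the asymptotic value of the maximal imbalance at the critical scale, as a deterministic variational formula independent of the manifold. For spherical harmonics of degree $\ell$ on $S^d$, at radius $\mu(\log \ell)^{1/(d-1)}/\ell$ with $\mu\ge1$, the maximal sign imbalance has order $\mu^{-3/2}$ if $d=2$ and $\mu^{-(d-1)}$ if $d\ge3$.

## 1. Introduction

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$. Let $(\varphi_j)$ be a real orthonormal basis with $\Delta\varphi_j=-\lambda_j^2\varphi_j$. The random wave is
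$$f=\sqrt{|M|/N}\sum_{\lambda_j\in[T-\eta,T]}a_j\varphi_j ,$$
where the $a_j$ are independent standard Gaussians and $N$ is the number of terms. Its covariance kernel is $K$.

Throughout, $T\to\infty$ along a sequence and $\eta=\eta(T)\le T$. We assume one of the following:

- $\eta\ge\eta_0$, where $\eta_0=\eta_0(M)$ is a large constant;
- $M$ is the round sphere $S^d$, $\eta\ge1$ and $N\ge1$. This includes random spherical harmonics.

We call the ensemble *regular* if $\eta\to\infty$ or $M=S^d$.

Fix $u\in\mathbb R$ and put $H_u=\operatorname{sgn}(\cdot-u)$. For $1/T\le r<\operatorname{inj}M$, let
$$D_u(x,r)=\frac1{|B(x,r)|}\int_{B(x,r)}\big(H_u(f)-\mathbb EH_u(f)\big),\qquad \mathcal B_u(r)=\sup_{x\in M}|D_u(x,r)|.$$
Thus $\mathcal B_0$ is the sign imbalance of [MW]. For regular ensembles, $\mathcal B_u$ is their volume imbalance up to a deterministic $o(1)$. We write
$$R=rT,\quad \delta=\eta/T,\quad \kappa=\max(1,r\eta),\quad S=R^{d-1}\kappa,\quad t=t(r)=\frac{\log T}{S}.$$
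The radius at which $t=1$ is
$$\bar r=T^{-1}\min\big\{(\log T)^{1/(d-1)},\ (T\log T/\eta)^{1/d}\big\}.$$

### Previous results

The best previous results I know are those of Muirhead and Wigman [MW, Theorems 1.3 and 1.5]. They concern regular ensembles.

- For each $\varepsilon>0$ there is $\mu$ such that $\sup_{r\ge\mu\bar r}\mathcal B_u(r)\le\varepsilon$ with probability tending to one.
- Suppose that $\eta>T^{\delta_0}$ for some $\delta_0>0$, or that $M=S^d$. If $u\ne0$ and $\mu$ is small, then $\mathcal B_u(\mu\bar r)$ is bounded away from zero in probability. For $u=0$ this is proved only at the much smaller radius $\mu(\bar rT)^{1/2}/T$.

In [MW, §2.2] they ask for the true scale at $u=0$, and suggest that it may be $o(\bar r)$. They also ask whether there is a sharp transition, and whether bounded $\eta$ can be treated.

### New results

**Theorem 1 (the scale).** Let $u\in\mathbb R$.

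(a) There is $C=C(M)$ such that, with probability tending to one, $\mathcal B_u(r)\le C\sqrt{t(r)}$ for all $r$ simultaneously.

(b) For every $\mu>0$ there is $b>0$ such that $\mathbb P(\mathcal B_u(r)>b)\to1$ whenever $1/T\le r=r(T)\le\mu\bar r$.

Consequently, $\sup_{r\ge r_T}\mathcal B_u(r)\to0$ in probability **if and only if** $r_T/\bar r\to\infty$.

So the scale is $\bar r$ also at $u=0$, and there is no critical value of $\mu$. Part (i) of the cited theorems of [MW] is worded as convergence to zero for one fixed large $\mu$. Their proof gives the version stated above, with $\mu$ depending on $\varepsilon$. Theorem 1(b) shows that this dependence cannot be removed.

To state the value of the imbalance we need a Euclidean model. Let $\pi$ be the uniform probability measure on $\{1-\delta\le|\xi|\le1\}\subset\mathbb R^d$, and let $\omega$ be the uniform probability measure on $B(0,R)$. Consider the real Hilbert space and unit vectors
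$$\mathcal H=\{h\in L^2(\pi):h(-\xi)=\overline{h(\xi)}\},\qquad v_z(\xi)=e^{-iz\cdot\xi}.$$
Put $k(z-z')=\langle v_z,v_{z'}\rangle$.

A pair $(h,\Sigma)$ is *admissible* if $h\in\mathcal H$, the operator $\Sigma-I$ on $\mathcal H$ is symmetric of finite rank, and $0<\Sigma\le S^{1/4}I$. With $\iota(s)=s-1-\log s$, define
$$m(z)=\langle h,v_z\rangle,\qquad \sigma(z)^2=\langle v_z,\Sigma v_z\rangle,\qquad \mathcal I(h,\Sigma)=\tfrac12\big(\|h\|^2+\operatorname{tr}\iota(\Sigma)\big).$$
Thus $\mathcal I$ is the relative entropy of $\mathcal N(h,\Sigma)$ with respect to the standard Gaussian. With $\Phi$ the normal distribution function, set
$$J_u(h,\Sigma)=2\int\Big[\Phi\Big(\frac{m-u}{\sigma}\Big)-\Phi(-u)\Big]d\omega,\qquad \beta_u(L)=\sup_{\mathcal I(h,\Sigma)\le L}|J_u(h,\Sigma)|,$$
where the supremum is over admissible pairs. This quantity depends only on $d,R,\delta,u,L$.

**Theorem 2 (the value).** Suppose the ensemble is regular, $\eta=o(T)$, and $r/\bar r$ stays in a compact subset of $(0,\infty)$. Then
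$$\mathcal B_u(r)-\beta_u(d\log T)\longrightarrow0\quad\text{in probability.}$$

**Theorem 3 (the exponents).** In the setting of Theorem 2, suppose also that $t\le1$. Then, with probability tending to one,
$$\mathcal B_u(r)\asymp\begin{cases}t^{1/2},&u\ne0,\\ t,&u=0,\ d\ge3,\\ \min(t,\kappa t^{3/2}),&u=0,\ d=2.\end{cases}$$
Moreover, with probability tending to one,
$$\mathcal B_u(r)=2|u|\Phi'(u)\Big(d\log T\iint k(z-z')^2\,d\omega\, d\omega\Big)^{1/2}+O(t).$$
All implied constants depend only on $d$ and $u$.

For spherical harmonics at $r=\mu\bar r$ we have $\kappa=1$ and $t=\mu^{-(d-1)}$. The cancellation at the nodal level therefore changes the exponent of $\mu$, although it does not change the scale.

As in the theory of nonlinear large deviations [CD], the variational problem depends on the large parameter. I do not claim that $\beta_u(d\log T)$ itself converges.

**Methods.** Producing a sign bias from three waves at angles $2\pi/3$ is an idea of [KWY] and [MW]. We realise the waves by thickening each frequency at scale $1/R$, a standard device also used in [He]. Theorem 2 starts from Eldan's stochastic localisation decomposition [E, EM]. The new step is to show that most of the relevant one-dimensional marginals of its components are asymptotically Gaussian. The exponent $3/2$ comes from a bilinear $L^2$ estimate of classical null-form type.

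## 2. Tools

### 2.1. Quoted results

**Gaussian Brascamp–Lieb inequality** [CDP, Theorem 1(i)]. Let $X_1,\dots,X_n$ be jointly Gaussian centred vectors whose joint covariance is at most $p$ times its block-diagonal part. For measurable $\psi_i\ge0$,
$$\mathbb E\prod_i\psi_i(X_i)\le\prod_i\big(\mathbb E\psi_i(X_i)^p\big)^{1/p}.\tag{1}$$

**Gaussian concentration.** A centred Gaussian vector $X$ in a Hilbert space, with covariance $\mathsf C$, satisfies
$$\mathbb P\big(\|X\|>\sqrt{\operatorname{tr}\mathsf C}+s\big)\le e^{-s^2/(2\|\mathsf C\|)}.\tag{2}$$

**Spectral cluster bounds** [S1, S2]; see also [HT] and [MW, Proposition 4.3]. Let $p_*=2(d+1)/(d-1)$. If $\psi$ has spectrum in $[T-\eta,T]$, then summing over unit windows gives
$$\|\psi\|_{L^2(B(x,r))}^2\le C\min(1,r\eta)\|\psi\|_2^2,\qquad \|\psi\|_{p_*}\le C\eta^{1/2}T^{\frac{d-1}2-\frac d{p_*}}\|\psi\|_2.\tag{3}$$

**Wave parametrix** [CH, §3]. For small $|s|$ and nearby $y,y'$, the kernel of $e^{-is\sqrt{-\Delta}}$ equals, modulo a smooth kernel,
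$$(2\pi)^{-d}\Theta(y,y')^{-1/2}\int e^{i\langle\exp_{y'}^{-1}y,\xi\rangle-is|\xi|}A(s,y',\xi)\,d\xi.\tag{4}$$
Here $A-1$ is a symbol of order $-1$, and $\Theta=1+O(\operatorname{dist}(y,y')^2)$ is the Jacobian of the exponential map.

### 2.2. The Euclidean field

Let $F$ be the centred Gaussian field with covariance $k$, and let $\mathsf C$ be its covariance operator on $L^2(\omega)$. It has the same nonzero spectrum as $\mathsf A=\int v_z\otimes v_z\,d\omega$, and $\operatorname{tr}\mathsf A=1$.

For $s\le1$ we have
$$\pi(B(\zeta,s))\le Cs^{d-1}\min(1,s/\delta),$$
with a matching lower bound when $|\zeta|=1$. For $s\asymp1/R$ the right side has order $1/S$.

For a finite measure $\lambda$, a bounded function $q$ and an $\mathbb R^d$-valued function $\Xi$,
$$\int\Big|\int q\psi\, e^{iz\cdot\Xi}d\lambda\Big|^2d\omega(z)\le C\|\psi\|_{L^2(\lambda)}^2\ \sup_\zeta\int_{|\Xi-\zeta|\le1/R}|q|^2d\lambda.\tag{5}$$
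To see this standard bound, majorise the indicator of the unit ball by a nonnegative Schwartz function with Fourier support in the unit ball, and rescale by $R$. Then expand the square and use $2|q\psi q'\psi'|\le|q'\psi|^2+|q\psi'|^2$. In particular,
$$\|\mathsf A\|=\|\mathsf C\|\le C/S.\tag{6}$$

**Lemma 4.** For $0<\varepsilon\le1/2$ there is a subspace $V\subset\mathcal H$ with $\dim V\le C_\varepsilon S$ such that $\|v_z-P_Vv_z\|\le\varepsilon$ for $|z|\le R$, and $\langle h,\mathsf Ah\rangle\le\varepsilon^2\|h\|^2/S$ for $h\perp V$.

*Proof.* Take the functions constant on the cubes of an origin-symmetric grid of diameter $\varepsilon/R$. Only $O_\varepsilon(S)$ cubes meet the support of $\pi$. Adjoin the eigenvectors of $\mathsf A$ with eigenvalue above $\varepsilon^2/S$. There are at most $S/\varepsilon^2$ of them. ∎

**Three-wave shifts.** Let $\xi_1,\xi_2,\xi_3$ be random vectors with densities $\varrho_j\le\Lambda$ with respect to $\pi$, and put $c_j(z)=\mathbb Ee^{i\xi_j\cdot z}$. Let $\phi=(\phi_1,\phi_2,\phi_3)$ be uniform subject to $\sum\phi_j=0$ modulo $2\pi$. For $a>0$ define
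$$m_\phi(z)=a\sum_j\operatorname{Re}\big(e^{i\phi_j}c_j(z)\big)=\langle h_\phi,v_z\rangle,$$
where $h_\phi(\xi)=\frac a2\sum_j\big(e^{i\phi_j}\varrho_j(\xi)+e^{-i\phi_j}\varrho_j(-\xi)\big)$. Direct computation gives
$$\|h_\phi\|^2\le9a^2\Lambda,\quad \mathbb E_\phi m_\phi=0,\quad \mathbb E_\phi m_\phi^2=\frac{a^2}2\sum_j|c_j|^2,\quad \mathbb E_\phi m_\phi^3=\frac{3a^3}2\operatorname{Re}(c_1c_2c_3).\tag{7}$$

Fix unit vectors $e_1,e_2,e_3\in\mathbb R^2\subset\mathbb R^d$ with sum zero. The *basic choice* gives $\xi_j$ the law $\pi$ conditioned on $B(e_j,1/(10R))$. Then $\Lambda\le CS$, and for $|z|\le R$,
$$|c_j(z)-e^{ie_j\cdot z}|\le\tfrac1{10},\qquad \operatorname{Re}(c_1c_2c_3)\ge\tfrac12.\tag{8}$$

### 2.3. Comparison with the manifold

In this subsection $1\le R\le\log^2T$. Identify $T_xM$ isometrically with $\mathbb R^d$ and put $f_x(z)=f(\exp_x(z/T))$. Let $\mathsf C_x$ be the covariance operator of $f_x$ on $L^2(\omega)$.

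An additive kernel error $O(1/\eta)$ is too large when $\eta$ is bounded or grows slowly. The next lemma replaces it by a relative error in the sense of quadratic forms.

**Lemma 5.** For large $T$ we have $N\asymp\eta T^{d-1}$. Uniformly in $x$ and in real signed measures $\alpha$ on $B(0,R)$,
$$\big|\mathbb E\alpha(f_x)^2-\mathbb E\alpha(F)^2\big|\le\varepsilon_T\,\mathbb E\alpha(F)^2+CT^{-1/2}\|\alpha\|_{TV}^2.$$
Here $\varepsilon_T\le1/2$, and $\varepsilon_T\to0$ for regular ensembles. In particular, $1/3\le K(y,y)\le2$, and $K(y,y)\to1$ uniformly in the regular case.

*Proof.* Normalise $\|\alpha\|_{TV}=1$. Put $I=[T-\eta,T]$ and $\eta'=\min(\eta,T^{1/4})$. Define
$$\mathsf m=\sum_j\alpha\big(\varphi_j(\exp_x(\cdot/T))\big)^2\delta_{\lambda_j},\qquad \mathsf e(\lambda)=(2\pi)^{-d}\int_{|\xi|=\lambda}|\hat\alpha(\xi/T)|^2,$$
with $\mathsf e=0$ for $\lambda\le0$. On $|\lambda|\le3T$, the function $\mathsf e$ has Lipschitz constant $O(T^{d-2}\log^2T)$.

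Let $\rho\ge0$ be an even Schwartz function of integral one whose Fourier transform has small support. Integrate (4) against $\hat\rho(s)e^{is\lambda}$, and use
$$T\operatorname{dist}\big(\exp_x(z/T),\exp_x(z'/T)\big)=|z-z'|+O(R^3/T^2).$$
For $|\lambda|\le2T$ this gives
$$\rho*\mathsf m(\lambda)=\rho*\mathsf e(\lambda)+O(T^{d-2})=\mathsf e(\lambda)+O(T^{d-3/2}).$$
For $|\lambda|>2T$ it gives $\rho*\mathsf m(\lambda)=O(|\lambda|^{d-1})$.

Let $w(\lambda)=(1+\operatorname{dist}(\lambda,\partial I))^{-d-2}$. Then $|1_I-\rho*1_I|\le Cw\le C'\rho*w$. Since $\mathsf m$ is a positive measure,
$$\Big|\mathsf m(I)-\int_I\rho*\mathsf m\Big|\le C\int w\,(\rho*\mathsf m)\le C\big(\mathsf e(T)+\mathsf e(T-\eta)+T^{d-3/2}\big).$$
By the Lipschitz bound, the value of $\mathsf e$ at each endpoint of $I$ is at most $\frac1{\eta'}\int_I\mathsf e+O(T^{d-3/2})$. Also $\int_I\mathsf e=N_0\,\mathbb E\alpha(F)^2$, where $N_0=(2\pi)^{-d}|\{\xi:|\xi|\in I\}|\asymp\eta T^{d-1}$. Therefore
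$$\mathsf m(I)/N_0=(1+O(1/\eta'))\,\mathbb E\alpha(F)^2+O(T^{-1/2}).$$
Taking $\alpha=\delta_0$ and integrating in $x$ gives $N=|M|N_0(1+O(1/\eta'))$. Since $\mathbb E\alpha(f_x)^2=|M|\mathsf m(I)/N$, the lemma follows for $\eta\ge\eta_0$, with $\varepsilon_T=C/\eta'$.

On the sphere, $N\asymp\eta T^{d-1}$ follows from the multiplicities. The normalised kernel of degree $\ell$ at distance $\theta$ is given by Laplace's integral: it is the average of $(\cos\theta+i\zeta_1\sin\theta)^\ell$ over $\zeta\in S^{d-1}$. The integrand is $e^{i\ell\theta\zeta_1}+O(\ell\theta^2)$. If $\eta\le T^{1/4}$, every degree in the window therefore has rescaled kernel $k(z-z')+O(T^{-1/2})$. In this case we can take $\varepsilon_T=0$. ∎

The next lemma shows that $M$ contains $T^{d-o(1)}$ effectively independent balls.

**Lemma 6.** Let $\Psi_x:L^2(\omega)\to\mathbb R$ be Lipschitz, uniformly in $x$ and $T$. Suppose that $\mathbb P(\Psi_x(f_x)\ge b)\ge T^{-d+c}$ for all $x$, where $c>0$ is fixed and $b$ may depend on $T$. Then $\mathbb P(\sup_x\Psi_x(f_x)\ge b-\varepsilon)\to1$ for every $\varepsilon>0$.

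*Proof.* Choose $T^{d-o(1)}$ disjoint balls $B(x_i,r)$ and write $f_i=f_{x_i}$. Let $c_{ij}$ be the Hilbert–Schmidt norm of the cross-covariance of $f_i$ and $f_j$.

Since $\|K(y,\cdot)\|_2^2\le C/N$, (3) gives $\int|K(y,y')|^{p_*}dy'\le CT^{-d}$. By Hölder's inequality,
$$\sum_jc_{ij}^{p_*}\le Cr^{-d}T^{-d}\le C.$$
Fix $0<a<c/(2p_*)$. For each $i$, at most $CT^{2ap_*}$ indices $j$ have $j=i$ or $c_{ij}>T^{-2a}$. Call these pairs exceptional.

Let $P_i$ be the spectral projection of $\mathsf C_{x_i}$ onto $[T^{-a},\infty)$. Let $Q$ be the averaging projection for a partition of $B(0,R)$ into $(\log T)^{O(1)}$ cells of diameter at most $1/\log T$. Lemma 5, applied to $\delta_z-\delta_{z'}$, gives $\mathbb E\|f_i-Qf_i\|^2=o(1)$. By the variational principle for sums of eigenvalues,
$$\mathbb E\|f_i-P_if_i\|^2\le T^{-a}\operatorname{rank}Q+\mathbb E\|f_i-Qf_i\|^2=o(1).$$
By (2), $|\Psi_{x_i}(f_i)-\Psi_{x_i}(P_if_i)|\le\varepsilon/2$ for all $i$, except with probability at most $\exp(-c'T^a)$.

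The events $E_i=\{\Psi_{x_i}(P_if_i)\ge b-\varepsilon/2\}$ therefore have probabilities $p_i\ge T^{-d+c}/2$. For a non-exceptional pair, (1) applies to $(P_if_i,P_jf_j)$ with $p=1+T^{-a}$. Thus
$$\mathbb P(E_i\cap E_j)\le(p_ip_j)^{1/p}\le T^{2dT^{-a}}p_ip_j=(1+o(1))p_ip_j.$$
For $Z=\sum1_{E_i}$ we obtain $\mathbb EZ\ge T^{c-o(1)}$ and
$$\mathbb EZ^2\le CT^{2ap_*}\mathbb EZ+(1+o(1))(\mathbb EZ)^2.$$
Hence $\mathbb P(Z>0)\to1$. ∎

We apply Lemma 6 to the following functionals. For $\theta>0$, choose Lipschitz functions with $-1\le G^-\le H_u\le G^+\le1$ that equal $H_u$ outside $[u-\theta,u+\theta]$. Put $\bar H_x=\int\mathbb EH_u(f_x)\,d\omega$ and
$$\Psi_x(\psi)=\max\Big\{\int G^-(\psi)\,d\omega-\bar H_x,\ \ \bar H_x-\int G^+(\psi)\,d\omega\Big\}.\tag{9}$$
Normalised volume on $B(x,r)$ pulls back to $(1+O(r^2))\,\omega$. Hence $|D_u(x,r)|\ge\Psi_x(f_x)-o(1)$.

## 3. Proof of Theorem 1

**(a)** By (3) and Lemma 5, the covariance operator of $f$ on $B(x,r)$, with normalised volume, has norm at most
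$$C\min(1,r\eta)/(Nr^d)\le C/S.$$
Sample independent uniform points $y_1,y_2,\dots$ in the ball. By the law of large numbers for $N\times N$ matrices, the norm of $n^{-1}(K(y_i,y_j))_{i,j\le n}$ converges to this operator norm. Since $K(y,y)\ge1/3$, inequality (1) applies for large $n$ with $p=n/(cS)$.

Apply it to $\psi_i=\exp\big(s(H_u-\mathbb EH_u(f(y_i)))/p\big)$, use Hoeffding's lemma, and let $n\to\infty$. This gives $\mathbb Ee^{scSD_u(x,r)}\le e^{cSs^2/2}$ for all real $s$. Therefore
$$\mathbb P(|D_u(x,r)|>b)\le2e^{-cSb^2/2}.$$

Take a net of mesh $T^{-d-1}$ in $(x,r)$. It has polynomially many points. By volume comparison, moving to a nearest net point changes $D_u$ by $O(T^{-d})$, which is $O(\sqrt t)$. A union bound with $b=C\sqrt t$ and $C$ large proves (a).

**(b)** Here $R\le S\le C_\mu\log T$. Take the three-wave shift with the basic choice and a small constant $a$. For $1/3\le s^2\le2$, Taylor's formula and (7) give
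$$\mathbb E_\phi\Phi\Big(\frac{m_\phi-u}s\Big)-\Phi\Big(\frac{-u}s\Big)=\frac{\Phi''(-u/s)}{2s^2}\mathbb E_\phi m_\phi^2+\frac{\Phi'''(-u/s)}{6s^3}\mathbb E_\phi m_\phi^3+O(a^4).$$
If $u\ne0$, the first term dominates and has the sign of $u$. If $u=0$, the second term dominates and is negative, by (8). In both cases the right side has a sign independent of $z$ and $s$, and modulus at least $c_ua^3$.

Take $s^2=\mathbb Ef_x(z)^2$ and integrate in $z$. For each $x$ we find $\phi$ such that $m=m_\phi$ satisfies
$$\Big|\mathbb E\int H_u(f_x+m)\,d\omega-\bar H_x\Big|\ge4b,$$
where $b=b(a,u)>0$. For $\theta$ small in (9), this gives $\mathbb E\Psi_x(f_x+m)\ge3b$.

We next approximate $m$ by a Cameron–Martin shift of $f_x$. By Lemma 5, for all $\psi\in L^2(\omega)$,
$$\langle m,\psi\rangle^2\le\|h_\phi\|^2\langle\mathsf C\psi,\psi\rangle\le2\|h_\phi\|^2\big(\|\mathsf C_x^{1/2}\psi\|^2+CT^{-1/2}\|\psi\|^2\big).$$
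The Riesz representation theorem in $L^2(\omega)\oplus L^2(\omega)$ yields
$$m=\mathsf C_x^{1/2}\psi_1+\sqrt C\,T^{-1/4}\psi_2,\qquad \|\psi_1\|^2+\|\psi_2\|^2\le2\|h_\phi\|^2\le C'a^2S.$$
Choose $a$ so small that $C'a^2S\le\frac12\log T$, and put $m'=\mathsf C_x^{1/2}\psi_1$. Then $\|m-m'\|=o(1)$. Since $\Psi_x\le2$, it follows that $\mathbb P(\Psi_x(f_x+m')\ge b)\ge b/2$.

The Cameron–Martin formula and Cauchy–Schwarz now give, for large $T$,
$$\mathbb P(\Psi_x(f_x)\ge b)\ge(b/2)^2e^{-\|\psi_1\|^2}\ge T^{-1}\ge T^{-d+1}.$$
Lemma 6 proves (b), with $b/2$ in place of $b$.

The last assertion of the theorem follows from (a), and from (b) applied along a subsequence. ∎

## 4. A Gaussian variational principle

In this section $R\to\infty$, $\delta\to0$ and $L\asymp S$. For bounded $G$ and a standard Gaussian $Z$, put
$$\beta^G(L)=\sup_{\mathcal I(h,\Sigma)\le L}\int\mathbb EG\big(m(z)+\sigma(z)Z\big)\,d\omega(z).$$

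Jensen's inequality gives $\iota(\sigma(z)^2)\le\langle v_z,\iota(\Sigma)v_z\rangle$. By (6),
$$\int\big(m^2+\iota(\sigma^2)\big)\,d\omega\le C\,\mathcal I(h,\Sigma)/S.\tag{10}$$
Thus, when $\mathcal I=O(S)$, the laws of $(m,\sigma)$ under $\omega$ are tight in $\mathbb R\times(0,\infty)$. This has two consequences, both uniform in $T$.

- **(C1)** For each $\varepsilon>0$ there is $c>0$ with $\beta^G(L+cS)-\beta^G(L-cS)\le\varepsilon$. Indeed, replace $(h,\Sigma)$ by $(sh,I+s(\Sigma-I))$ with $s<1$ close to $1$. By convexity the new cost is at most $s\mathcal I$. By tightness the objective changes little.
- **(C2)** As $\theta\to0$, we have $\beta^{G^\pm}(L)\to\beta^{H_u}(L)$ and $\beta^{-G^\pm}(L)\to\beta^{-H_u}(L)$.

The assumption $\delta\to0$ enters through the following bound on 3-tensors $\mathsf T$:
$$\int\langle\mathsf T,v_z^{\otimes3}\rangle^2d\omega\le o(1/S)\,\|\mathsf T\|_{HS}^2.\tag{11}$$
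To prove it, note that the Gram kernel of the vectors $v_z^{\otimes3}$ is $k^3$. By Schur's test, the best constant is at most $\sup_z\int|k(z-z')|^3d\omega(z')$. We have $|k(z)|\le C|z|^{-(d-1)/2}$ and $\int k(z-z')^2d\omega(z')\le\|\mathsf A\|$. Splitting the integral at $|z-z'|=\varrho$ bounds the supremum by
$$(\varrho/R)^d+C\varrho^{-(d-1)/2}/S.$$
Since $S=o(R^d)$ and $\varrho$ is arbitrary, (11) follows.

**Proposition 7.** Let $G$ be bounded and Lipschitz, and put $\Psi(F)=\int G(F)\,d\omega$. For each $\varepsilon_0>0$ there is $c>0$ such that, for large $T$,
$$\mathbb P\big(\Psi(F)\ge\beta^G(L)-\varepsilon_0\big)\ge e^{-L+cS},\qquad \mathbb P\big(\Psi(F)\ge\beta^G(L)+\varepsilon_0\big)\le e^{-L-cS}.$$

*Proof of the lower bound.* By (C1), there is an admissible pair with $\mathcal I\le L-2cS$ and objective at least $\beta^G(L)-\varepsilon_0/2$. Change the law of the white noise defining $F$ to $\mathcal N(h,\Sigma)$. This affects finitely many coordinates.

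Under the new law, the mean of $\Psi(F)$ is the objective. Its variance is $O(\|\Sigma\|/S)=o(1)$, by the Gaussian Poincaré inequality and (6). The log-likelihood ratio has mean $\mathcal I$ and variance
$$\langle h,\Sigma h\rangle+\tfrac12\|\Sigma-I\|_{HS}^2\le CS^{1/4}\mathcal I=o(S^2),\tag{12}$$
where we used $(s-1)^2\le2\max(1,s)\iota(s)$.

So, with probability at least $1/2$ under the new law, $\Psi(F)\ge\beta^G(L)-\varepsilon_0$ and the log-likelihood ratio is at most $L-3cS/2$. Changing the measure back proves the bound.

*Proof of the upper bound.* Put $b=\beta^G(L)+\varepsilon_0$. If the bound fails, then $\mathbb P(\Psi(F)\ge b)\ge e^{-L-o(S)}$ along a subsequence. We construct an admissible pair contradicting (C1). Fix a small $\varepsilon>0$. The $O$ and $o$ terms below may depend on $\varepsilon$.

**Step 1: reduction to finite dimension.** Take $V$ from Lemma 4, and let $\gamma$ be its standard Gaussian measure. The part of $F$ generated by $V^\perp$ has covariance of trace at most $\varepsilon^2$ and norm at most $\varepsilon^2/S$. By (2), its $L^2(\omega)$ norm exceeds $\varepsilon+\sqrt\varepsilon$ with probability at most $e^{-S/(2\varepsilon)}$.

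For small $\varepsilon$ there is therefore a compact set $E\subset V$ with $\gamma(E)\ge e^{-L-o(S)}$ and
$$\int G(\langle a,v_z\rangle)\,d\omega\ge b-C\sqrt\varepsilon\qquad(a\in E).\tag{13}$$
Here $C$ depends only on $G$. Let $X$ have law $\nu=\gamma(\cdot\,|E)$. Jensen's inequality gives
$$\tfrac14\mathbb E|X|^2\le\log\mathbb Ee^{|X|^2/4}\le\tfrac12\dim V\log2-\log\gamma(E).$$
Thus $\mathbb E|X|^2\le C_1S$, with $C_1=C_1(\varepsilon)$.

**Step 2: localisation.** Let $Y=\tau X+\sqrt\tau\,W$, where $W\sim\gamma$ is independent of $X$. Given $Y=y$, the law of $X$ is
$$\nu_y(da)\propto e^{\langle y,a\rangle-\tau|a|^2/2}\nu(da).$$
Its mean $h(y)$ is smooth, and its covariance is $\Gamma(y)=\nabla h(y)$.

We use the basic identity of stochastic localisation [E, EM]. If $Y$ is realised as $\tau X$ plus a Brownian motion at time $\tau$, then the conditional mean is a martingale satisfying $dh=\Gamma\,d\widetilde W$, for a Brownian motion $\widetilde W$. Hence
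$$\int_0^\infty\mathbb E\|\Gamma\|_{HS}^2\,d\tau\le\mathbb E|X|^2.$$
We can therefore choose $\tau\in[\varepsilon/C_1,2\varepsilon/C_1]$ such that
$$\mathbb E\|\Gamma(Y)\|_{HS}^2=O(S).\tag{14}$$

Comparison with $\mathcal N(0,\tau I)$ bounds the mutual information by $I(X;Y)\le\frac\tau2\mathbb E|X|^2\le\varepsilon S$. By the chain rule for relative entropy,
$$\mathbb E\,\mathrm{KL}(\nu_Y|\gamma)=\mathrm{KL}(\nu|\gamma)+I(X;Y)\le-\log\gamma(E)+\varepsilon S.\tag{15}$$

**Step 3: most marginals of $\nu_Y$ are nearly Gaussian.** We claim that
$$\mathbb E\int\Big|\int G(\langle a,v_z\rangle)\,d\big(\nu_Y-\mathcal N(h(Y),\Gamma(Y))\big)(a)\Big|\,d\omega(z)\longrightarrow0.\tag{16}$$

For fixed $X$, put $U(W)=h(\tau X+\sqrt\tau W)$. Let $U_n$ be its Hermite expansion in $W$, truncated at degree $n$. By (14), $\mathbb E\|\nabla U\|_{HS}^2=O(S)$. Therefore
$$\mathbb E|U-U_n|^2=O(S/n),\qquad \mathbb E\|\nabla^2U_n\|_{HS}^2=O(nS).$$

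Write $v=P_Vv_z$ and $e=v/|v|$, noting that $1/2\le|v|\le1$. Let $\Pi_z$ be the $L^2$ projection onto functions that are affine in the coordinate $\langle W,e\rangle$ when $X$ and the other coordinates are fixed. The one-dimensional Hermite expansion gives $\|(1-\Pi_z)\psi\|_2\le\|\partial_e^2\psi\|_2$. Moreover,
$$\partial_e^2\langle U_n,v\rangle=|v|^{-2}\langle\nabla^2U_n,v_z^{\otimes3}\rangle.$$
Apply (6) to $U-U_n$ and (11) to $\nabla^2U_n$. We obtain
$$\int\mathbb E\big|(1-\Pi_z)\langle U,v\rangle\big|^2d\omega\le O(1/n)+n\cdot o(1).$$
Since $n$ is arbitrary, the left side tends to zero. Also $\int\mathbb E\langle U,v\rangle^2d\omega=O(1)$, by (6).

Now regard $(X,W,z)$ as random, with $z\sim\omega$ independent of $(X,W)$. The variable $\langle W,e\rangle$ is standard Gaussian, and the Gaussian density is bounded below on compact sets. Hence the function $s\mapsto\langle U(W+se),v\rangle$ differs from an affine function with tight coefficients by an error that tends to zero in probability, in $L^2$ of each bounded interval.

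Let $\mathcal L(s)=\log\int e^{s\langle a,v\rangle}d\nu_Y(a)$. By the formula for $\nu_y$,
$$\mathcal L'(s)=\langle h(Y+sv),v\rangle=\big\langle U(W+s|v|\tau^{-1/2}e),v\big\rangle.$$
Integrating, we find tight random variables $b_1,b_2$ such that
$$\sup_{|s|\le1}|\mathcal L(s)-b_1s-b_2s^2|\to0\quad\text{in probability.}$$

Consider any deterministic sequence of laws whose log-Laplace transforms have this property with bounded $b_1,b_2$. By the continuity theorem for moment generating functions, every subsequence has a further subsequence converging, together with all moments, to a possibly degenerate Gaussian. So the integral of $G$ against these laws differs by $o(1)$ from its integral against the Gaussian with the same mean and variance.

The integrand in (16) thus tends to zero in probability. It is bounded, so (16) follows.

**Step 4: choosing one component.** Every $\nu_y$ is supported in $E$, so $\mathrm{KL}(\nu_y|\gamma)\ge-\log\gamma(E)$. By (13)–(16) and Markov's inequality, there is $y$ such that $h=h(y)$ and $\Gamma=\Gamma(y)$ satisfy
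$$\mathrm{KL}(\nu_y|\gamma)\le L+3\varepsilon S,\qquad \|\Gamma\|_{HS}^2=O(S),$$
$$\iint G(\langle a,v_z\rangle)\,d\mathcal N(h,\Gamma)(a)\,d\omega(z)\ge b-C\sqrt\varepsilon-o(1).$$
Among laws with given mean and covariance, the Gaussian minimises relative entropy with respect to $\gamma$. Hence $\mathrm{KL}(\mathcal N(h,\Gamma)|\gamma)\le L+3\varepsilon S$.

Put $\Sigma=\min(\Gamma,S^{1/4})\oplus I_{V^\perp}$. Then $(h,\Sigma)$ is admissible and $\mathcal I(h,\Sigma)\le L+3\varepsilon S$. The truncation removes trace at most $S^{-1/4}\|\Gamma\|_{HS}^2=o(S)$. By (6) and Lemma 4, the variances change by at most $\varepsilon^2+o(1)$ in $L^1(\omega)$. Therefore
$$\beta^G(L+3\varepsilon S)\ge\beta^G(L)+\varepsilon_0-C\sqrt\varepsilon-o(1),$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this contradicts (C1). ∎

## 5. Proof of Theorem 2

Here $S\asymp\log T$, and we take $L=d\log T$. We first couple $f_x$ with $F$. Lemma 5 and (6) give, uniformly in $x$,
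$$\|\mathsf C_x-\mathsf C\|=o(1/S),\qquad \operatorname{tr}\mathsf C_x=1+o(1).$$
Put $\mathsf D=\mathsf C_x^{1/2}-\mathsf C^{1/2}$. Operator monotonicity of the square root gives $\|\mathsf D\|^2\le\|\mathsf C_x-\mathsf C\|=o(1/S)$.

Take $V$ from Lemma 4, and let $Q$ be the projection in $L^2(\omega)$ onto $\{z\mapsto\langle h,v_z\rangle:h\in V\}$. Then $\operatorname{rank}Q\le C_\varepsilon S$ and $\operatorname{tr}((1-Q)\mathsf C)\le\varepsilon^2$. It follows that $\operatorname{tr}((1-Q)\mathsf C_x)\le\varepsilon^2+o(1)$, and so
$$\|\mathsf D\|_{HS}\le\sqrt{\operatorname{rank}Q}\,\|\mathsf D\|+2\varepsilon+o(1).$$
Since $\varepsilon$ is arbitrary, $\|\mathsf D\|_{HS}\to0$.

Generate $f_x$ and $F$ by applying $\mathsf C_x^{1/2}$ and $\mathsf C^{1/2}$ to the same white noise. By (2), for all fixed $\varepsilon,A>0$ and large $T$,
$$\mathbb P\big(\|f_x-F\|_{L^2(\omega)}>\varepsilon\big)\le e^{-AS}.$$
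Hence Proposition 7 holds with $f_x$ in place of $F$, uniformly in $x$.

Put $\bar H=2\Phi(-u)-1$. Then $\bar H_x\to\bar H$ uniformly, and
$$\beta_u(L)=\max\big\{\beta^{H_u}(L)-\bar H,\ \beta^{-H_u}(L)+\bar H\big\}.$$
Fix $\varepsilon>0$ and choose $\theta$ small using (C2).

The upper bound in Proposition 7, applied to $G^+$ and $-G^-$, gives
$$\mathbb P\big(|D_u(x,r)|>\beta_u(L)+\varepsilon\big)\le2T^{-d}e^{-cS}.$$
An $\varepsilon r$-net of $M$ has $O_\varepsilon(T^d)$ points, and moving $x$ by $\varepsilon r$ changes $D_u$ by $O(\varepsilon)$. So $\mathcal B_u(r)\le\beta_u(L)+C\varepsilon$ with probability tending to one.

The lower bound in Proposition 7, applied to $G^-$ and $-G^+$, shows that the functionals (9) satisfy
$$\mathbb P\big(\Psi_x(f_x)\ge\beta_u(L)-\varepsilon\big)\ge T^{-d+c'}.$$
By Lemma 6, $\mathcal B_u(r)\ge\beta_u(L)-3\varepsilon$ with probability tending to one. ∎

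## 6. Proof of Theorem 3

By Theorem 2, it suffices to estimate $\beta_u(L)$ for $L=dtS$. In this section $t\le1$ may be any parameter bounded away from zero. The constants $c,C$ and those in $O(t)$ depend only on $d,u$. The $o(1)$ terms may depend on the lower bound for $t$.

### 6.1. First-order expansion

For all $m\in\mathbb R$ and $\sigma>0$,
$$\Big|\Phi\Big(\frac{m-u}\sigma\Big)-\Phi(-u)-\Phi'(u)\Big(m+\frac u2(\sigma^2-1)\Big)\Big|\le C\big(m^2+\iota(\sigma^2)\big).$$
Near $(m,\sigma)=(0,1)$ this is Taylor's formula. Elsewhere it follows from $1+|m|+\sigma^2\le C(m^2+\iota(\sigma^2))$.

The Fourier transform of $\omega$ is $O(R^{-(d+1)/2})$ on the support of $\pi$, and $\|h\|=O(R^{d/2})$. Thus $\int m\,d\omega=o(1)$. By (10),
$$J_u(h,\Sigma)=u\Phi'(u)\operatorname{tr}\big((\Sigma-I)\mathsf A\big)+O(t)+o(1).$$

The inequality $|s-1|\le\sqrt{2\iota(s)}+2\iota(s)$ gives
$$|\operatorname{tr}((\Sigma-I)\mathsf A)|\le2\sqrt L\,\|\mathsf A\|_{HS}+Ct.$$
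The leading term is approached by finite-rank truncations of $\Sigma-I=2\sqrt L\,\mathsf A/\|\mathsf A\|_{HS}$, with $h=0$. These pairs have cost at most $L$, because $\iota(1+s)\le s^2/2$ for $s\ge0$.

They are also admissible for large $T$, because $\|\mathsf A\|_{HS}^2=\iint k^2\asymp1/S$. The upper bound here follows from (6). The lower bound follows from Lemma 4 and $\|\mathsf A\|_{HS}\ge\operatorname{tr}(P_V\mathsf A)/\sqrt{\dim V}$. Therefore
$$\beta_u(L)=2|u|\Phi'(u)\sqrt L\,\|\mathsf A\|_{HS}+O(t)+o(1).\tag{17}$$

This proves the last formula of Theorem 3. For $u\ne0$ it gives $\beta_u(L)\asymp\sqrt t$ for small $t$, and then for all $t\le1$ by monotonicity in $L$. For $u=0$ it gives $\beta_0(L)\le Ct+o(1)$.

### 6.2. Lower bounds at the nodal level

Put $g=2\Phi-1$, so that $J_0=\int g(m/\sigma)\,d\omega$. We have $g(s)=g'(0)(s-s^3/6)+O(|s|^5)$.

We use $\Sigma=I$ and three-wave shifts for which, uniformly on $B(0,R)$,
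$$|c_j|\le q+o(1),\qquad \operatorname{Re}(c_1c_2c_3)\ge q^3/2-o(1),$$
for an envelope $0\le q(z)\le1$. By (7), for $a$ below an absolute constant, some $\phi$ satisfies
$$|J_0(h_\phi,I)|\ge ca^3\int q^3d\omega-o(1),\qquad \mathcal I(h_\phi,I)\le\tfrac92a^2\Lambda.$$
Below, $\zeta$ and $\zeta'$ are independent variables with the triangular density on $[-1,1]$. Their characteristic function is $\psi(s)=(\sin(s/2)/(s/2))^2\ge0$.

*Case $d=2$, $\kappa=1$.* The basic choice has $q=1$ and $\Lambda\le CS$. Taking $a=c\sqrt t$ gives $\beta_0(L)\ge ct^{3/2}-o(1)$.

*Case $d=2$, $\kappa=R\delta>1$.* Put $\Omega=\min(\kappa,t^{-1/2})$ and
$$\xi_j=(1-\delta/2)e_j+\frac{\Omega}{4R}(\zeta,\zeta').$$
These vectors lie in the support of $\pi$, and $\Lambda\le CS/\Omega^2$. The envelope is $q=\psi(\Omega z_1/(4R))\,\psi(\Omega z_2/(4R))$, so $\int q^3d\omega\ge c/\Omega^2$. Taking $a=c\Omega\sqrt t$ gives $\beta_0(L)\ge c\Omega t^{3/2}-o(1)$, as required.

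*Case $d\ge3$.* Let $\xi_j^0$ be uniform on
$$\{\xi\in\mathbb R^{d-1}:1-\delta\le|\xi|\le1,\ |\xi-e_j|\le1/(10R)\}.$$
This set has volume comparable to $R^{2-d}\min(\delta,1/R)$. Rotate $\xi_j^0$ towards the last coordinate axis by the independent angle $\vartheta=\zeta/(tR)$:
$$\xi_j=\big(\xi_j^0\cos\vartheta,\ |\xi_j^0|\sin\vartheta\big).$$
The Jacobian is comparable to one, so $\Lambda\le CtS$. For $|z|\le R$,
$$\xi_j\cdot z=\xi_j^0\cdot(z_1,\dots,z_{d-1})+\zeta z_d/(tR)+o(1).$$
As in (8), the conditions above hold with $q=\psi(z_d/(tR))$, and $\int q^3d\omega\ge ct$. Taking $a$ to be a small constant gives $\beta_0(L)\ge ct-o(1)$.

### 6.3. The upper bound in dimension two

In view of (17), we may assume $\kappa\le t^{-1/2}$. Then $S=\kappa R$, and $\delta=O(1/R)$ with a constant depending on $t$. Take any sequence of admissible pairs with $\mathcal I\le L$. We prove that
$$|J_0|\le C\kappa t^{3/2}+o(1).$$

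**Step 1: the variance is rarely small.** Let $E=\{z\in B(0,R):\sigma(z)<1/2\}$. We have $\|(I-\Sigma)_+\|_{HS}^2\le4L$. Since $k(z)^2\le C/|z|$, we also have $\int_Ek(z-z')^2d\omega(z')\le C\omega(E)^{1/2}/R$. Cauchy–Schwarz gives
$$\tfrac34\omega(E)\le\int_E\langle v_z,(I-\Sigma)_+v_z\rangle\,d\omega\le C\big(tS\,\omega(E)^{3/2}/R\big)^{1/2}.$$
Hence
$$\omega(E)\le C(\kappa t)^2\le C\kappa t^{3/2}.\tag{18}$$

**Step 2: the variance varies slowly.** Write
$$\sigma(z)^2-1=\iint\mathsf s(\xi,\xi')e^{iz\cdot(\xi+\xi')}\,d\pi\,d\pi .$$
By (12), $\|\mathsf s\|_2^2=\|\Sigma-I\|_{HS}^2=O(R^{5/4})$.

If $\xi,\xi'\in\operatorname{supp}\pi$ and $|\xi+\xi'-\zeta|\le1/R$, then $2\xi\cdot\zeta=|\zeta|^2+O(1/R)$. This confines $\xi$ to a set of $\pi$-measure $O((R|\zeta|)^{-1/2})$. Given $\xi$, the vector $\xi'$ lies in a set of measure $O(1/R)$. For fixed $y$ it follows that
$$\sup_\zeta\iint_{|\xi+\xi'-\zeta|\le1/R}|e^{iy\cdot(\xi+\xi')}-1|^2\,d\pi\,d\pi=O(R^{-3/2}).$$
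(For $|\zeta|\le1/R$ the integrand is already $O(R^{-2})$.) By (5), $\sigma(\cdot+y)^2-\sigma^2\to0$ in $L^2(\omega)$.

Fix a real Schwartz function $\chi$ with $\int\chi=1$ and $\hat\chi$ supported in $B(0,1/4)$. Define the bounded function
$$\mathcal J(z)=\int\chi(y)\,g\big(m(z+y)/\sigma(z)\big)\,dy.$$
The function $sg'(s)$ is bounded, and $\log\sigma$ is tight under $\omega$ by (10). So, for fixed $y$, replacing $\sigma(z)$ by $\sigma(z+y)$ changes the $\omega$-average of $g(m(z+y)/\sigma(z))$ by $o(1)$. Translating the ball by $y$ also costs $o(1)$. Dominated convergence in $y$ gives
$$J_0=\int\mathcal J\,d\omega+o(1).\tag{19}$$

**Step 3: a nearly one-dimensional wave has little bias.** Let $w(y)=(1+|y|)^{-4}$. Let $\alpha_1(z)^2\ge\alpha_2(z)^2$ be the eigenvalues of
$$\int w(y)\,\nabla m(z+y)\otimes\nabla m(z+y)\,dy,$$
with $\alpha_i\ge0$. Put $\alpha_0(z)^2=\int w(y)|(\Delta+1)m(z+y)|^2dy$. We claim that
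$$|\mathcal J(z)|\le C\alpha_1(\alpha_2+\alpha_0)^2\qquad(z\notin E).\tag{20}$$

Translate $z$ to the origin, and rotate so that $\int w\,(\partial_2m)^2=\alpha_2^2$. The spectrum of $m$ lies in $\{1/2\le|\xi|\le1\}$. On such functions, the identity, derivatives and $\Delta^{-1}\operatorname{div}$ act by convolution with fixed Schwartz kernels. Cauchy–Schwarz therefore gives
$$|m|+|\nabla m|\le C\alpha_1(1+|y|)^2,\qquad |\partial_2m|+|\partial_2^2m|\le C\alpha_2(1+|y|)^2,$$
and $|(\Delta+1)m|\le C\alpha_0(1+|y|)^2$.

Let $m_0(y)=m(0)\cos y_1+\partial_1m(0)\sin y_1$. Solve $(\partial_1^2+1)m=(\Delta+1)m-\partial_2^2m$ along $y_2=0$, and then integrate $\partial_2m$ in the second direction. This yields
$$|m-m_0|\le C(\alpha_2+\alpha_0)(1+|y|)^3.$$

Put $g_*=g(\cdot/\sigma(z))$. This function is odd, and $|g_*''(s)|\le C|s|$ because $\sigma(z)\ge1/2$. Hence
$$\big|g_*(m)-g_*(m_0)-g_*'(m_0)(m-m_0)\big|\le C\alpha_1(\alpha_2+\alpha_0)^2(1+|y|)^8.$$
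The frequencies of $g_*(m_0)$ are odd multiples of $(1,0)$, and those of $g_*'(m_0)$ are even multiples. The spectrum of $m-m_0$ lies in $\{1/2\le|\xi|\le1\}$. So both subtracted terms have spectrum outside the open ball $B(0,1/2)$, and both integrate to zero against $\chi$. This proves (20).

**Step 4: the bilinear estimate.** By the Cauchy–Binet formula,
$$(\alpha_1\alpha_2)^2=\frac12\iint w(y)w(y')\,|\nabla m(z+y)\wedge\nabla m(z+y')|^2\,dy\,dy'.$$
The wedge product equals
$$-\iint(\xi\wedge\xi')\,h(\xi)h(\xi')\,e^{i(y\cdot\xi+y'\cdot\xi')}e^{iz\cdot(\xi+\xi')}\,d\pi\,d\pi.$$
For fixed radii $|\xi|,|\xi'|$, the map from the two angles to $\xi+\xi'$ has Jacobian $|\xi\wedge\xi'|$. It is at most two-to-one off its critical set. So the image of $|\xi\wedge\xi'|^2\,d\pi\,d\pi$ under addition has bounded density. By (5),
$$\int(\alpha_1\alpha_2)^2d\omega\le CR^{-2}\|h\|^4\le C(\kappa t)^2.$$

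Inequality (5) also gives $\int\alpha_1^2\,d\omega\le Ct$ and $\int\alpha_0^2\,d\omega\le C\delta^2t=o(1)$. Since $\mathcal J$ is bounded, (20) implies
$$|\mathcal J|\le C\alpha_1\alpha_2^2+C(\alpha_1\alpha_0^2)^{1/3}$$
outside $E$. By Hölder's inequality, the second term has $\omega$-integral $o(1)$. For the first,
$$\int\alpha_1\alpha_2^2\,d\omega\le\|\alpha_1\alpha_2\|_{L^2(\omega)}\|\alpha_1\|_{L^2(\omega)}\le C\kappa t^{3/2}.$$
Together with (18) and (19), this proves $|J_0|\le C\kappa t^{3/2}+o(1)$ and completes the proof of Theorem 3. ∎

## References

[CD] S. Chatterjee, A. Dembo, *Nonlinear large deviations*, Adv. Math. 299 (2016).

[CDP] W.-K. Chen, N. Dafnis, G. Paouris, *Improved Hölder and reverse Hölder inequalities for Gaussian random vectors*, Adv. Math. 280 (2015); arXiv:1306.2410.

[CH] Y. Canzani, B. Hanin, *Scaling limit for the kernel of the spectral projector and remainder estimates in the pointwise Weyl law*, Anal. PDE 8 (2015); arXiv:1411.0658.

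[E] R. Eldan, *Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation*, Probab. Theory Related Fields 176 (2020).

[EM] A. El Alaoui, A. Montanari, *An information-theoretic view of stochastic localization*, IEEE Trans. Inform. Theory 68 (2022); arXiv:2109.00709.

[He] A. Hegde, *Critical point holes in smooth Gaussian fields*, arXiv:2612.12353.

[HT] X. Han, M. Tacy, *Equidistribution of random waves on small balls*, Comm. Math. Phys. 376 (2020); arXiv:1611.05983.

[KWY] P. Kurlberg, I. Wigman, N. Yesha, *The defect of toral Laplace eigenfunctions and arithmetic random waves*, Nonlinearity 34 (2021); arXiv:2006.11644.

[MW] S. Muirhead, I. Wigman, *Sign-balance of random Laplace eigenfunctions*, arXiv:2604.22567.

[S1] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988).

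[S2] C. D. Sogge, *Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivière*, Adv. Math. 289 (2016); arXiv:1503.07238.
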